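\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\crw}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main result}

\title{A short proof of the phase transition for the interchange\\ and quantum Heisenberg models on the Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adamczak, Kotowski and Miłoś proved that the weighted interchange process with parameter $\theta>0$ on the Hamming graph $H(2,n)$ has macroscopic cycles when $\beta>\max(\theta,\theta^{-1})/2$, and only logarithmic ones when $\beta<\min(\theta,\theta^{-1})/2$. We give a short proof of this theorem in its full generality. The only outside input is the Mecke equation for Poisson processes.

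By inserting two transpositions we show that a cycle spends little time in any one row or column. By deleting one vertex we then obtain a mean-field inequality for the density of long cycles, which prevents this density from decaying before the macroscopic scale. The argument also gives an explicit lower bound on the number of vertices in macroscopic cycles, which is optimal for $\theta=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The interchange process on a finite graph is a random product of transpositions, in which every edge contributes the transposition of its endpoints at the times of its own Poisson clock. Giving each cycle of the product a weight of $2$ leads to Tóth's representation of the quantum Heisenberg ferromagnet \cite{Toth}. There, magnetic order corresponds to \emph{macroscopic} cycles, those which contain a positive fraction of all vertices.

Schramm \cite{Schramm} showed that on the complete graph macroscopic cycles appear together with the giant component of the random graph formed by the transpositions. Adamczak, Kotowski and Miłoś \cite{AKM} established a phase transition on the two-dimensional Hamming graph, for a large class of weights. Their proof takes about fifty pages. It combines a detailed study of a self-interacting walk with percolation estimates, sprinkling and Schramm's split-merge argument. We give a proof that needs none of these steps. Without weights, the result reads as follows.

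\begin{mainresult}
Compose a Poisson number, with mean $\beta n^2$, of independent uniform edge transpositions of $H(2,n)$. If $\beta<1/2$, then with high probability all cycles have length $O(\log n)$. If $\beta>1/2$, then with high probability macroscopic cycles cover a positive fraction of the vertices.
\end{mainresult}

For the precise statements we use the setting of \cite{AKM}. Let $n\ge2$ and $V=\{0,\dots,n-1\}^2$. A \emph{line} is a row or a column of $V$. The edge set $E$ of $H(2,n)$ consists of the pairs of distinct vertices on a common line, so all degrees equal $2(n-1)$. A \emph{bridge} is a pair $(e,t)\in E\times[0,1)$, and $t$ is its \emph{height}. A \emph{configuration} is a finite set $X$ of bridges. If $e_1,\dots,e_j$ are the edges of these bridges in order of increasing height, viewed as transpositions, we put $\sigma(X)=e_j\circ\dots\circ e_1$.

A nonnegative function $\CC$ of the configuration is \emph{admissible} if it depends only on the sequence $(e_1,\dots,e_j)$ and
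\begin{equation}\label{eq:lip}
|\CC(X)-\CC(Y)|\le \#(X\triangle Y).
\end{equation}
The number of cycles of $\sigma(X)$ is an example. Only \eqref{eq:lip} and measurability will be used. Let $\nu$ be the measure on bridges which equals $\frac1{n-1}$ times Lebesgue measure on each edge. For $\beta,\theta>0$ let $\mathcal B$ be the law of the Poisson process with intensity $\beta\nu$. The \emph{weighted interchange process} is the probability measure
\[
\mu_{\beta,\theta,\CC}(dX)=Z^{-1}\,\theta^{\CC(X)}\,\mathcal B(dX).
\]
Throughout, $X$ has this law and $\Theta=\max(\theta,\theta^{-1})$.

\begin{theorem}\label{thm:super}
Let $\beta>\Theta/2$, and let $\zeta$ be the unique solution in $(0,1)$ of $\zeta=1-e^{-2\beta\zeta/\Theta}$. For every $\rho\in(0,\zeta)$ there is $C=C(\beta,\theta,\rho)$ such that for all $n\ge2$, all admissible $\CC$ and all $\varepsilon>0$,
\[
\p\big(\text{at least $\rho n^2$ vertices lie in cycles of $\sigma(X)$ of length at least $\varepsilon n^2$}\big)\ge 1-C\Big(\varepsilon+\frac{\log n}{n}\Big).
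\]
In particular,
\[
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\p\big(\text{$\sigma(X)$ has a cycle of length at least $\varepsilon n^2$}\big)=1.
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $\beta<\Theta^{-1}/2$. There is $C=C(\beta,\theta)$ such that for all $n\ge2$ and all admissible $\CC$,
\[
\p\big(\text{every cycle of $\sigma(X)$ is shorter than $C\log n$}\big)\ge1-1/n.
\]
\end{theorem}

The last assertion of Theorem \ref{thm:super} is the main theorem of \cite{AKM} (Theorem 1.1 there), and Theorem \ref{thm:sub} gives their Theorem 1.2. The explicit density and error term are by-products of the new argument.

\paragraph{Interchange process.}
For $\theta=1$ both thresholds equal $1/2$, and $\zeta$ is the survival probability of a branching process with Poisson$(2\beta)$ offspring. This process dominates the exploration of Section \ref{sec:sub}. Hence the expected fraction of vertices in cycles of length at least $\varepsilon n^2$ is at most $\zeta+o(1)$, and $\zeta$ cannot be replaced by a larger number.

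\paragraph{Quantum Heisenberg model.}
For $\theta=2$, with $\CC$ the number of cycles, the theorems give short cycles at inverse temperatures $\beta<1/4$ and macroscopic cycles at $\beta>1$. The translation into statements about spins is explained in \cite{GUW}.

\paragraph{Outline of proof strategy.}
We work at the given value of $\beta$ and vary a length scale $\ell$. Let $m_\ell$ be the average over $v\in V$ of $\min(S_v/\ell,1)$, where $S_v$ is the length of the cycle through $v$. The goal is to show that $m_\ell$ is still bounded below when $\ell$ is a small multiple of $n^2$. There are three steps.
\begin{itemize}
\item \emph{Cycles do not concentrate on a line} (Section \ref{sec:iso}). Suppose that $m_\ell$ is not small. At a positive fraction of the places where a piece of a cycle of length $\ell$ meets a given line, two extra bridges can divert it into an excursion from that line of length of order $\min(\ell,n)$. There is room for only $O(1+\ell/n)$ such excursions. Since inserting two bridges has bounded cost, the piece spends expected time $O(1+\ell/n)$ on the line.
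\item \emph{A mean-field inequality} (Section \ref{sec:mf}). Delete the bridges at one vertex and put them back. By the first step they are unlikely to land close together on one cycle, so the lengths of the cycles they reach add up. This gives, roughly, $m_\ell\ge1-e^{-2\beta m_\ell/\Theta}$, in a form which keeps track of individual rows and columns.
\item \emph{A forbidden interval} (Section \ref{sec:macro}). The inequality makes it unlikely that $m_\ell$ lies in any fixed compact subinterval of $(0,\zeta)$. But $m_1=1$ and $m_{2\ell}\ge m_\ell/2$, so $m_\ell$ cannot become small without visiting such an interval at a dyadic scale.
\end{itemize}

\paragraph{Related works.}
\begin{itemize}
\item The closest works are \cite{AKM} and its predecessor by Miłoś and Şengül \cite{MS}, who found cycles of length $n^{2-\varepsilon}$ for $\theta=1$ and $\beta>1/2$. Both identify the time spent on a line as the quantity to control, and both use the cyclic random walk of Tóth \cite{Toth} and Angel \cite{Angel}. From \cite{AKM} we also take the idea of handling the weight through \eqref{eq:lip} alone. Our Proposition \ref{prop:iso} is only a bound in expectation. It does not recover their high-probability isoperimetric estimates, which we do not need.
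\item Alon and Kozma \cite{AK} gave a short argument for macroscopic cycles on $H(2,n)$, using the octopus inequality and representation theory. It gives a positive probability for $\theta=1$ and large $\beta$, and a version for $\theta=2$ is sketched. Hermon and Salez \cite{HS} treated high-dimensional products by comparison of Dirichlet forms. Another short method, based on the drift of the number of cycles, was used by Berestycki \cite{Ber} on the complete graph, and by Poudevigne-Auboiron \cite{Pou} and Klippel \cite{Kli} on sparse random graphs. We know of no earlier proof of the full theorem other than \cite{AKM}.
\item Several of our devices are familiar from other models. Creating by local surgery an object which can occur only rarely is in the spirit of Burton and Keane \cite{BK}. Deleting a vertex is the cavity method \cite{MPV}. The quantity $m_\ell$ is an analogue of the magnetization of Aizenman and Barsky \cite{AB} in a field $1/\ell$. Testing an approximate mean-field equation against its own defect follows Chatterjee's treatment of the Curie--Weiss model \cite{Cha}. The third step is a standard continuity argument, and the proof of Theorem \ref{thm:sub} is the usual subcritical exploration, as sketched in \cite{AKM}.
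\end{itemize}

\paragraph{Further research and open questions.}
Our argument does not locate the critical point for $\theta\ne1$, and it does not address the Poisson--Dirichlet limit conjectured in \cite{AKM}. The dimension matters in Lemma \ref{lem:escape}, where almost every vertex is reached in two steps, and in Lemma \ref{lem:gap}. These two lemmas would need counterparts in order to treat $H(d,n)$ for $d\ge3$.

\subsection*{Glossary}
\begin{center}
\begin{tabular}{lll}
$a,\ b$ & the constants $\beta/\Theta$ and $\beta\Theta$ & Section \ref{sec:prelim}\\
$\overline U$ & the union of the bars of the vertices of $U$ & Section \ref{sec:prelim}\\
$S(x),\ \gamma(x)$ & the length of the loop through $x$, and the trace up to time $\ell$ & Section \ref{sec:prelim}\\
$\phi(x),\ m(U),\ m$ & $\min(S(x)/\ell,1)$, and its averages over $\overline U$ and $\overline V$ & Section \ref{sec:prelim}\\
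$F,\ \Delta(L)$ & the mean-field map, and the defect of the line $L$ & Section \ref{sec:mf}\\
$\kappa$ & the error term $1/n+\ell/n^2$ & Section \ref{sec:mf}\\
$X^u$ & the configuration $X$ without its bridges at $u$ & Section \ref{sec:mf}
\end{tabular}
\end{center}

\section{The cyclic random walk -- preliminaries}\label{sec:prelim}

We regard heights as elements of the circle $\mathbb R/\mathbb Z$. Elements of $V\times[0,1)$ are called \emph{points}, and $\{v\}\times[0,1)$ is the \emph{bar} of $v$. For $U\subset V$ we put $\overline U=U\times[0,1)$. Sets of points are measured by Lebesgue measure on the bars, written $|\cdot|$, while $\#$ denotes cardinality. The \emph{ends} of a bridge $(\{v,w\},t)$ are $(v,t)$ and $(w,t)$. We consider only configurations whose heights are distinct and nonzero, which excludes a null set.

The \emph{cyclic random walk} $(\crw_s(x))_{s\ge0}$ starts at the point $x$ and climbs its bar at unit speed. Whenever, at a positive time, it arrives at an end of a bridge, it jumps to the other end and keeps climbing. We take it to be right-continuous. For all $s$ and $t$,
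\begin{equation}\label{eq:bij}
\text{$\crw_s$ maps the points of height $t$ bijectively onto the points of height $t+s$,}
\end{equation}
because it acts on them as a product of transpositions. Also $\crw_1(v,0)=(\sigma(X)(v),0)$. The trajectories therefore split $\overline V$ into closed \emph{loops}, one for each cycle of $\sigma(X)$. The loop through $x$ has integer length $S(x)$, equal to the length of that cycle, and it has exactly $S(x)$ points at each height.

Fix an integer $\ell\ge1$. For a point $x$ and a nonempty $U\subset V$ define
\[
\gamma(x)=\{\crw_s(x):0\le s<\ell\},\qquad
\phi(x)=\min\Big(\frac{S(x)}{\ell},1\Big),\qquad
m(U)=\frac1{\#U}\int_{\overline U}\phi(x)\,dx .
\]
The trace $\gamma(x)$ has $\min(S(x),\ell)$ points at each height, so $\phi(x)=|\gamma(x)|/\ell$. We write $m(u)$ for $m(\{u\})$, and $m$ or $m_\ell$ for $m(V)$. The sum $\sum_v\phi(v,t)$ does not depend on $t$, so it equals $mn^2$. Since $\phi\le\eta+\id_{\{S>\eta\ell\}}$, for every height $t$ and every $\eta>0$ we have
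\begin{equation}\label{eq:mass}
\#\{v\in V:S(v,t)>\eta\ell\}\ge(m-\eta)n^2 .
\end{equation}

All that we need to know about the law of $X$ is that it compares with Poisson processes of intensities $a\nu$ and $b\nu$, where
\[
a=\beta/\Theta,\qquad b=\beta\Theta .
\]

\begin{lemma}[Poisson comparison]\label{lem:poisson}\leavevmode
\begin{enumerate}[(i)]
\item Let $j\ge1$, let $f\ge0$ be measurable, and put $I=\E\int f(\xi_1,\dots,\xi_j,X\cup\{\xi_1,\dots,\xi_j\})\,d\nu^{\otimes j}$. Then
\[
a^jI\le\E\sum_{\xi_1,\dots,\xi_j\in X\ \mathrm{distinct}}f(\xi_1,\dots,\xi_j,X)\le b^jI .
\]
\item Let $A$ be a measurable set of bridges, and let $g\colon A\to[0,1]$ be a measurable function, which may depend on $X\setminus A$. Then
\[
e^{-b\int_Ag\,d\nu}\le\E\Big[\prod_{\xi\in X\cap A}(1-g(\xi))\,\Big|\,X\setminus A\Big]\le e^{-a\int_Ag\,d\nu}.
\]
\item For $A$ as above and $s\ge0$, we have $\E[(1+s)^{\#(X\cap A)}\mid X\setminus A]\le e^{sb\nu(A)}$.
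\end{enumerate}
\end{lemma}

Bounds of this type are standard for Gibbs point processes; see \cite{GK}. Appendix \ref{app} derives them from the Mecke equation.

\section{Isoperimetry of the cyclic random walk}\label{sec:iso}

\subsection{The setting and main result}

In this section and the next, $\beta$ and $\theta$ are arbitrary and $\delta\in(0,1)$ is fixed. The letter $C$ denotes constants which depend only on $\beta$, $\theta$ and $\delta$.

\begin{proposition}\label{prop:iso}
For every $\ell\ge1$, every line $L$ and every point $x$,
\[
\E\big[\,|\gamma(x)\cap\overline L|\;\id_{\{m\ge\delta\}}\big]\le C\Big(1+\frac\ell n\Big).
\]
\end{proposition}

\paragraph{Basic notation and assumptions.}
Write $T=|\gamma(x)\cap\overline L|$ and set
\[
\eta=\delta/12,\qquad M=\lceil8b/\eta\rceil+1,\qquad k=\lfloor\min(\eta\ell,n/M)\rfloor .
\]
Since $T\le\min(\ell,n)$, the proposition is trivial if $k=0$ or $\ell>\eta n^2$. We may therefore assume that $k\ge1$ and $\ell\le\eta n^2$. Together these imply $\eta n\ge1$.

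Divide the circle of heights into $M$ equal arcs. Let $\GG$ be the event that $m\ge\delta$ and that, for each arc, at most $\eta n$ bridges of $X$ touch $\overline L$ at a height in that arc. The possible bridges of this kind for one arc have $\nu$-measure at most $2n/M$. By Lemma \ref{lem:poisson}(iii) with $s=1$ and Markov's inequality,
\begin{equation}\label{eq:good}
\p(\{m\ge\delta\}\setminus\GG)\le M\,2^{-\eta n}e^{2bn/M}\le Me^{-\eta n/4}.
\end{equation}

\subsection{Escapes from a line}

An ordered pair $(\xi,\xi')$ of distinct bridges of a configuration is an \emph{escape} if the walk from $x$ in that configuration does the following: it crosses $\xi$ and $\xi'$ in two consecutive jumps, the second jump is made from $\overline L$ at a time $s\le\ell+1$, and the walk stays outside $\overline L$ throughout $[s,s+k]$. The time $s$ determines the pair, and two such times are at least $k$ apart. Thus
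\begin{equation}\label{eq:few}
\text{every configuration has at most $1+(\ell+1)/k\le3\ell/k$ escapes.}
\end{equation}

\begin{lemma}[Escapes are easy to create]\label{lem:escape}
On the event $\GG$,
\[
\nu^{\otimes2}\big\{(\xi,\xi'):(\xi,\xi')\text{ is an escape in }X\cup\{\xi,\xi'\}\big\}\ge\eta^2T/M .
\]
\end{lemma}

\begin{proof}
Fix heights $t$ and $t'\in(t,t+1/M)$, different from $0$, from the height of $x$ and from the heights of the bridges of $X$. Let $(w_1,t),\dots,(w_K,t)$ be the points of $\gamma(x)\cap\overline L$ at height $t$, in the order of their first visits. Then $K=K(t)\le n$ and $\int_0^1K(t)\,dt=T$. Fix also an index $1\le i\le\lceil\eta K\rceil$.

Call a vertex $z$ \emph{suitable} if the following hold in the configuration $X$.
\begin{enumerate}[(a)]
\item $S(z,t')>k$.
\item The walk from $(z,t')$ avoids $\overline L$ during $[0,k]$. In particular $z\notin L$, so $z$ has exactly one neighbor in $L$, which we call $y$.
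\item $(z,t')\notin\gamma(x)$.
\item The vertex $y$ is none of $w_1,\dots,w_i$, its bar does not contain $x$, and it has no bridge with height in $[t,t+1/M]$.
\end{enumerate}

We first count suitable vertices. By \eqref{eq:mass}, at least $11\eta n^2$ vertices satisfy (a). If (b) fails, then either $z\in L$ or the walk enters $\overline L$ through one of at most $M\eta n$ bridges. By \eqref{eq:bij}, each of these bridges brings in at most $k$ of the walks started at height $t'$ during $(0,k]$. So (b) excludes at most $n+kM\eta n\le n+\eta n^2$ vertices. Condition (c) excludes at most $\ell\le\eta n^2$. The interval $[t,t+1/M]$ lies in two arcs and a bridge has two ends, so (d) excludes at most $\lceil\eta n\rceil+1+4\eta n$ choices of $y$, and hence at most $5\eta n^2+2n$ choices of $z$. There remain at least $4\eta n^2-3n\ge\eta n^2$ suitable vertices.

For a suitable $z$, insert the bridges
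\[
\xi=(\{w_i,y\},t),\qquad\xi'=(\{y,z\},t').
\]
The original walk from $x$ reaches $(w_i,t)$ before time $\ell$, and before any of the other three new ends. Indeed, (c) excludes $(z,t')$, while (d) excludes $(y,t)$ and shows that $(y,t')$ can be reached only through $(y,t)$. The new walk therefore follows the original one up to $(w_i,t)$, crosses $\xi$, climbs the bar of $y$, and crosses $\xi'$ before time $\ell+1$. From there it follows the original walk from $(z,t')$ until it meets a new end. This does not happen within time $k$, since by (b) that walk avoids the three ends in $\overline L$, and by (a) it does not return to $(z,t')$. Hence $(\xi,\xi')$ is an escape.

Different choices of $(t,t',i,z)$ give different pairs $(\xi,\xi')$. The measure of these pairs is thus at least
\[
\frac1{(n-1)^2}\int_0^1\frac1M\cdot\eta K(t)\cdot\eta n^2\,dt\ge\frac{\eta^2T}M.\qedhere
\]
\end{proof}

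\begin{proof}[Proof of Proposition \ref{prop:iso}]
Apply Lemma \ref{lem:poisson}(i) with $j=2$ and with $f$ the indicator of an escape. Lemma \ref{lem:escape} and \eqref{eq:few} give
\[
\frac{a^2\eta^2}M\,\E[T\id_{\GG}]\le\E[\text{number of escapes in }X]\le\frac{3\ell}k\le6\Big(\frac1\eta+\frac{M\ell}n\Big).
\]
By \eqref{eq:good}, the rest of the event $\{m\ge\delta\}$ contributes at most $nMe^{-\eta n/4}\le C$ to the expectation of $T$.
\end{proof}

\section{The mean-field inequality}\label{sec:mf}

Put
\[
F(s)=1-e^{-as}\quad(s\ge0),\qquad\kappa=\frac1n+\frac\ell{n^2}.
\]
The function $F$ is increasing, concave and $a$-Lipschitz. For a line $L$ and $u\in L$, let $L_u$ be the other line through $u$. The \emph{defect} of $L$ is
\[
\Delta(L)=\frac1n\sum_{u\in L}\Big(F\big(m(L)+m(L_u)\big)-m(u)\Big)=\frac1n\sum_{u\in L}F\big(m(L)+m(L_u)\big)-m(L).
\]
We show that its positive part is small unless $m$ is.

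\begin{proposition}\label{prop:mf}
For every $\ell\ge1$ and every line $L$,
\[
\E\big[(\Delta(L)_+)^2\,(m-\delta)_+\big]\le C\kappa .
\]
\end{proposition}

\subsection{Deleting a vertex}

Fix a vertex $u$ and let $N$ be the set of its neighbors. Let $A_u$ be the set of all possible bridges on edges at $u$, so that $\nu(A_u)=2$, and put $X^u=X\setminus A_u$. This is again a configuration on $H(2,n)$. A superscript $u$ on any quantity means that it is computed in $X^u$. Let $J_u=\id_{\{m^u\ge\delta\}}$.

We identify a bridge in $A_u$ with its end in $\overline N$. Then $\nu$ becomes $\frac1{n-1}$ times Lebesgue measure on $\overline N$. The points corresponding to $X\cap A_u$ are called \emph{marks}. A walk in $X$ started off the bar of $u$ agrees with the walk in $X^u$ until it meets a mark.

Lemma \ref{lem:poisson}(ii) with $g=1$ gives $\p(X=X^u\mid X^u)\ge e^{-2b}$. Therefore $\E f(X^u)\le e^{2b}\,\E f(X)$ for every $f\ge0$. Since $N$ is covered by two lines, Proposition \ref{prop:iso} implies that for every point $x$,
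\begin{equation}\label{eq:cav}
\frac1{n-1}\,\E\big[\,|\gamma^u(x)\cap\overline N|\;J_u\big]\le C\kappa .
\end{equation}

\begin{lemma}[Deleting a vertex changes little]\label{lem:stab}
We have $\E|m-m^u|\le C\kappa$ and, for every line $L$,
\[
\E\big[|m(L)-m^u(L)|\,J_u\big]\le C\kappa .
\]
\end{lemma}

\begin{proof}
If $x$ is off the bar of $u$ and $\gamma^u(x)$ contains no mark, then $\gamma(x)=\gamma^u(x)$, so $\phi(x)=\phi^u(x)$. By \eqref{eq:bij}, a given mark lies in $\gamma^u(x)$ for a set of $x$ of measure at most $\ell$. By Lemma \ref{lem:poisson}(i) the expected number of marks is at most $2b$. Hence $\E|m-m^u|\le(1+2b\ell)/n^2$.

For fixed $x$ off the bar of $u$, Lemma \ref{lem:poisson}(i) with $j=1$ and \eqref{eq:cav} give
\[
\E\big[|\phi(x)-\phi^u(x)|\,J_u\big]\le\E\big[\#\{\text{marks in }\gamma^u(x)\}\,J_u\big]\le\frac b{n-1}\,\E\big[|\gamma^u(x)\cap\overline N|\,J_u\big]\le C\kappa .
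\]
Now average over $x\in\overline L$. The bar of $u$ contributes at most $1/n$.
\end{proof}

\begin{lemma}[Restoring a vertex]\label{lem:restore}
Let $L$ be a line through $u$, and let $Y$ be a function of $X^u$ with $0\le Y\le J_u$. Then
\[
\E\Big[Y\Big(F\big(m^u(L)+m^u(L_u)\big)-m(u)\Big)\Big]\le C\kappa .
\]
\end{lemma}

\begin{proof}
Let $\KK$ be the event that there are distinct marks $x,x'$ with $x'\in\gamma^u(x)$. By Lemma \ref{lem:poisson}(i) with $j=2$ and \eqref{eq:cav},
\begin{equation}\label{eq:coll}
\E[\id_{\KK}J_u]\le\frac{b^2}{(n-1)^2}\int_{\overline N}\E\big[|\gamma^u(x)\cap\overline N|\,J_u\big]\,dx\le C\kappa .
\end{equation}

Suppose that $\KK$ does not occur, and follow the walk in $X$ from a point $(u,t)$. It climbs the bar of $u$ until it jumps to a mark $x$. If $S^u(x)\ge\ell$, it then stays off the bar of $u$ for time at least $\ell$. If $S^u(x)<\ell$, then $x$ is the only mark on its loop in $X^u$. In that case the walk goes once around this loop, comes back through the same bridge, and resumes climbing. Consequently either $S(u,t)\ge\ell$, or $S(u,t)=1+\sum_xS^u(x)$, where the sum is over all marks. In both cases
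\[
\phi(u,t)\ge\min\Big(1,\sum_x\phi^u(x)\Big)\ge1-\prod_x\big(1-\phi^u(x)\big).
\]
Integrating over $t$, we see that $m(u)\ge1-\prod_x(1-\phi^u(x))-\id_{\KK}$ holds whether or not $\KK$ occurs. Lemma \ref{lem:poisson}(ii) with $g=\phi^u$ now gives
\[
\E[m(u)\mid X^u]\ge F\Big(\frac1{n-1}\int_{\overline N}\phi^u\Big)-\p(\KK\mid X^u).
\]
Since $N=(L\cup L_u)\setminus\{u\}$, the argument of $F$ is at least $m^u(L)+m^u(L_u)-2/n$. Multiply by $Y$, take expectations, and use \eqref{eq:coll} and the Lipschitz property of $F$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mf}}

Let $W=\Delta(L)_+\,(m-\delta)_+$, which takes values in $[0,1]$. Fix $u\in L$. Then $0\le W^u\le J_u$, and
\begin{align*}
|W-W^u|&\le|m-m^u|+J_u\,|\Delta(L)-\Delta^u(L)|,\\
|\Delta(L)-\Delta^u(L)|&\le(1+a)\,|m(L)-m^u(L)|+\frac an\sum_{v\in L}|m(L_v)-m^u(L_v)| .
\end{align*}
Lemma \ref{lem:stab} therefore gives $\E|W-W^u|\le C\kappa$. For $Q=F(m(L)+m(L_u))$, the same lemma gives $\E[J_u|Q-Q^u|]\le C\kappa$. Now write
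\[
W\,(Q-m(u))=(W-W^u)(Q-m(u))+W^u(Q-Q^u)+W^u(Q^u-m(u)).
\]
The first two terms on the right have expectation at most $C\kappa$ by the bounds just obtained, as $|Q-m(u)|\le1$. So does the third, by Lemma \ref{lem:restore} with $Y=W^u$. The average of the left side over $u\in L$ is $W\Delta(L)=(\Delta(L)_+)^2(m-\delta)_+$, which proves the proposition. \qed

\section{Macroscopic cycles}\label{sec:macro}

\subsection{A forbidden interval}

Assume that $\beta>\Theta/2$, that is, $2a>1$. Then $F(2\zeta)=\zeta$, and $F(2r)>r$ for $0<r<\zeta$ by strict concavity. The next lemma is deterministic.

\begin{lemma}[Intermediate densities force a defect]\label{lem:gap}
Let $0<r<\zeta$, and define $c>0$ by $F(2r)=(1+c)r$. For every configuration and every $\ell$,
\[
\frac1n\sum_{L}\Delta(L)_+\ge c\,m\,(r-m),
\]
where the sum is over all $2n$ lines.
\end{lemma}

\begin{proof}
Concavity and monotonicity give $F(s)\ge(1+c)\min(s/2,r)$. We claim that for $p,q\in[0,1]$,
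\begin{equation}\label{eq:pq}
\id_{\{p\le r\}}\big(F(p+q)-p\big)+\id_{\{q\le r\}}\big(F(p+q)-q\big)\ge\frac{cr}2\big(q\,\id_{\{p\le r\}}+p\,\id_{\{q\le r\}}\big).
\end{equation}
If $p,q\le r$, the left side is at least $c(p+q)$. If $p\le r<q$, it is at least $(1+c)(p+r)/2-p\ge cr/2$, and the case $q\le r<p$ is symmetric. If $p,q>r$, both sides vanish.

Take $p=m(L)$ and $q=m(D)$ in \eqref{eq:pq}, and average over all rows $L$ and all columns $D$. Each of $p$ and $q$ has average $m$, so we obtain
\[
\frac1n\sum_{L:\,m(L)\le r}\Delta(L)\ge\frac{cr}2\cdot m\cdot\frac{\#\{L:m(L)\le r\}}n,
\]
where $L$ now ranges over all lines. By Markov's inequality, at least $2n(1-m/r)$ lines satisfy $m(L)\le r$.
\end{proof}

\subsection{The supercritical phase. Proof of Theorem \ref{thm:super}}

Choose $\rho<\rho'<r<\zeta$. Constants below depend only on $\beta$, $\theta$ and these choices. If $\rho'/2\le m_\ell<\rho'$, then by Lemma \ref{lem:gap} the average of $\Delta(L)_+$ over all lines is at least a positive constant. By the Cauchy--Schwarz inequality, so is the average of $(\Delta(L)_+)^2$. Proposition \ref{prop:mf} with $\delta=\rho'/4$, averaged over lines, and Markov's inequality therefore give
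\begin{equation}\label{eq:forbidden}
\p\big(\rho'/2\le m_\ell<\rho'\big)\le C\Big(\frac1n+\frac\ell{n^2}\Big)\qquad\text{for every }\ell\ge1 .
\end{equation}

By definition $m_1=1$ and $m_{2\ell}\ge m_\ell/2$. Hence, if $m_{2^h}<\rho'$ for an integer $h\ge0$, then the first $j$ with $m_{2^j}<\rho'$ satisfies $1\le j\le h$ and $m_{2^j}\ge\rho'/2$. Summing \eqref{eq:forbidden} over these scales,
\[
\p(m_{2^h}<\rho')\le C\Big(\frac hn+\frac{2^h}{n^2}\Big).
\]
We may assume that $\varepsilon\le1$. Let $h\ge0$ be the least integer with $(\rho'-\rho)2^h\ge\varepsilon n^2$. Then $h\le C\log n$ and $2^h\le1+C\varepsilon n^2$, so the last probability is at most $C(\varepsilon+n^{-1}\log n)$. On the complementary event, apply \eqref{eq:mass} with $t=0$, $\ell=2^h$ and $\eta=\rho'-\rho$. It shows that at least $\rho n^2$ vertices lie in cycles of length at least $\varepsilon n^2$. \qed

\subsection{The subcritical phase. Proof of Theorem \ref{thm:sub}}\label{sec:sub}

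Here $2b<1$, so we can choose $s>0$ with $\lambda:=e^{2bs}/(1+s)<1$. Each cycle of $\sigma(X)$ lies in a component of the graph formed by the edges which carry a bridge. Explore the component of a vertex $v$ as follows. At each step take, by a fixed rule, a discovered vertex which has not been processed, and reveal the bridges on those of its edges which have not been examined before. Let $Y_i$ be the number of bridges revealed at step $i$, with $Y_i=0$ once the exploration has ended.

The region examined at step $i$ is determined by the earlier steps, is disjoint from the earlier regions, and has $\nu$-measure at most $2$. By Lemma \ref{lem:poisson}(iii), the conditional expectation of $(1+s)^{Y_i}$ given the earlier steps is at most $e^{2bs}$. If the component has more than $k$ vertices, then $Y_1+\dots+Y_k\ge k$, and by Markov's inequality this has probability at most $\lambda^k$. Take $k=\lceil3\log n/\log(1/\lambda)\rceil$ and sum over the $n^2$ choices of $v$. \qed

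\appendix

\section{Appendix -- Proof of Lemma \ref{lem:poisson}}\label{app}

The multivariate Mecke equation \cite[Theorem 4.4]{LP} states that for the Poisson process with intensity $\beta\nu$ and every measurable $f\ge0$,
\[
\int\sum_{\xi_1,\dots,\xi_j\in X\ \mathrm{distinct}}f(\xi_1,\dots,\xi_j,X)\,\mathcal B(dX)=\beta^j\iint f(\xi_1,\dots,\xi_j,X\cup\{\xi_1,\dots,\xi_j\})\,d\nu^{\otimes j}\,\mathcal B(dX).
\]
Apply it to $Z^{-1}\theta^{\CC(X)}f$. By \eqref{eq:lip}, adding $j$ bridges multiplies $\theta^{\CC(X)}$ by a factor in $[\Theta^{-j},\Theta^j]$. This proves (i).

Given $X\setminus A$, the law of $X\cap A$ is that of the Poisson process on $A$, weighted by $\theta^{\CC(\,\cdot\,\cup(X\setminus A))}$. This exponent also satisfies \eqref{eq:lip}. So (i) holds conditionally, for bridges in $A$, and $\#(X\cap A)$ has all conditional exponential moments. For $s\ge-1$ put
\[
\psi(s)=\E\Big[\prod_{\xi\in X\cap A}(1+sg(\xi))\,\Big|\,X\setminus A\Big].
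\]
Then $\psi>0$, because $X\cap A$ is empty with positive conditional probability, and
\[
\psi'(s)=\E\Big[\sum_{\xi\in X\cap A}g(\xi)\prod_{\xi'\in(X\cap A)\setminus\{\xi\}}(1+sg(\xi'))\,\Big|\,X\setminus A\Big].
\]
By (i) with $j=1$, the ratio $\psi'(s)/\psi(s)$ lies between $a\int_Ag\,d\nu$ and $b\int_Ag\,d\nu$. Since $\psi(0)=1$, integrating over $[-1,0]$ gives (ii), and integrating over $[0,s]$ with $g=1$ gives (iii). \qed

\end{document}
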